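\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\trk}{trk}
\DeclareMathOperator{\tr}{tr}
\newcommand{\srk}{\rank^{*}}

\title{Finite Volume Spaces and Sparsification by Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the dimension reduction theorem of
Newman and Rabinovich: every $\ell_1$ metric on $n$ points is
$(1\pm\e)$-approximated by a nonnegative combination of $O(n/\e^2)$ cut metrics.
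The proof covers their results on $d$-volumes, their general sparsification
theorem, and efficient constructibility.

The difficulty of the original proof lies in the theorem of Batson, Spielman and
Srivastava. We derive that theorem, with its original constant, in less than a
page. The weights are chosen to maximize a product of two determinants, with a
fixed penalty for each nonzero weight. Varying one weight at a time and taking
traces then bounds the size of the support.

We also give a short proof of the lower bound of Newman and Rabinovich for
approximating $2$-volumes by $\ell_1$ volumes, with $\Omega(n/\log^2 n)$ in place
of $\tilde\Omega(n^{1/5})$.
\end{abstract}

\section{Introduction}

Newman and Rabinovich~\cite{NR} extended the notions of a metric, a cut and an
$\ell_1$ metric from pairs of points to $d$-dimensional simplices. Their central
result is a dimension reduction theorem. Up to a factor $1\pm\e$, an $\ell_1$
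$d$-volume on $n$ points needs only $O(n^d\log n/\e^2)$ hypercuts, and only
$O(n^d/\e^2)$ if its hypercuts are geometrical. For $d=1$ this gives $O(n/\e^2)$
cuts, improving on the $c_\e n\log n$ dimensions of Schechtman~\cite{Sch}. All
these bounds come from one sparsification theorem for nonnegative matrices. The
purpose of this paper is to prove that theorem, and the bounds, more simply and
from first principles.

The hard part is the bound with no logarithm. In~\cite{NR} it is deduced from the
theorem of Batson, Spielman and Srivastava~\cite{BSS} on sums of rank one
matrices, so a complete proof has to include a proof of that theorem. The
following approaches are known. The original one adds vectors one at a time
while advancing two barriers past the spectrum. It requires an estimate for the
shift of each barrier, and an inequality between traces of squared inverses which
shows that some vector suits both. Allen-Zhu, Liao and Orecchia~\cite{ALO} and
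Lee and Sun~\cite{LS} also build the sum incrementally, with other potentials.
A second approach, due to Reis and Rothvoss~\cite{RR20}, first proves a partial
coloring theorem, and then applies it repeatedly while controlling the
accumulated error. The partial coloring has since been obtained by a
deterministic walk~\cite{LWZ}, by volume estimates that also involve
determinants~\cite{RR26}, and by sign descent~\cite{Vau}.

Our existence proof has no iterative process. Let $L$ be the given sum, and let
$A$ be the same sum with new weights $w$. Fix $0<\delta<1$, put
$\kappa=(1+\delta)/(1-\delta)$, and choose $w$ to maximize
\[
 (1-\delta^2)^{|\supp w|}\,\det(A-\kappa^{-1}L)\,\det(\kappa L-A)
\]
subject to $\kappa^{-1}L\preceq A\preceq\kappa L$. The approximation holds by
definition, and only sparsity has to be proved. As a function of one weight, the
product of the determinants is an explicit quadratic. Three facts about this
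quadratic and one trace computation give $|\supp w|\le\rank(L)/\delta^2$, which
is exactly the bound of~\cite{BSS}. Local search on such a function gives a
polynomial time algorithm. All of this is in Section~\ref{sec:det}, which can be
read by itself.

The two barriers, and the averaging of an inequality over the given vectors, are
ideas from~\cite{BSS}. Maximizing a determinant by changing single weights is
classical in the design of experiments~\cite{KW,Fed}; see~\cite{LZ} for a modern
local search analysis. What we have not found in the literature is the penalized
two-sided maximum, and the observation that it is automatically sparse.

The remaining arguments are short, and we claim less novelty for them. The
reductions from volumes to matrices are those of~\cite{NR}. For Boolean matrices,
\cite{NR} adapts the edge strengths of Bencz\'ur and Karger~\cite{BK}; see
also the later paper~\cite{NR13}. We instead use the sensitivity sampling of
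Langberg and Schulman~\cite{LaS}, and find the triangular minor of~\cite{NR} by
sorting the rows once.

Finally, \cite{NR} shows that some $2$-volumes are at distortion
$\tilde\Omega(n^{1/5})$ from all $\ell_1$ volumes. We reprove this separate
result in Section~\ref{sec:dist}, with a better exponent. We keep their plan,
which combines expansion and large fillings in a random complex of Linial and
Meshulam~\cite{LM}, but need no structure theory of hypercuts and no surfaces.
Our count of fillings uses ideas from~\cite{ALLM,DGK}. Dotterrer, Guth and
Kahle~\cite{DGK} obtain considerably stronger filling estimates through a harder
enumeration.

\section{Basics of Cycles and Hypercuts}

\subsection{Boundaries, Coboundaries and Hypercuts}

Let $V$ be an ordered set of $n$ points. A \emph{$d$-simplex} is a subset of $V$
of size $d+1$. Let $M_d$ be the inclusion matrix over $\Z_2$, whose rows are the
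$(d-1)$-simplices and whose columns are the $d$-simplices. We identify sets with
their indicator vectors. The \emph{boundary} of a set $D$ of $d$-simplices is
$\partial D=M_dD$, and $D$ is a \emph{cycle} if $\partial D=0$. A
\emph{coboundary} is a set of the form $x^TM_d$.

A \emph{hypercut} is the complement of a maximal set of columns that fails to
span the column space of $M_d$. Such a maximal set consists of all the columns
lying in some hyperplane of that space. A linear functional defining the
hyperplane shows that \emph{every hypercut is a coboundary}. For $d=1$ the
hypercuts are the cuts of the complete graph.

For $d=2$, the \emph{link} of a set $B$ of triangles at a vertex $u$ is the set
of edges $ab$ with $uab\in B$.

\begin{claim}\label{cl:link}
A $2$-coboundary is determined by its link at any one vertex.
\end{claim}
\begin{proof}
The boundaries of $abc$, $uab$, $uac$ and $ubc$ sum to zero, so a coboundary
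contains an even number of these four triangles. Hence the link at $u$ decides
whether it contains $abc$.
\end{proof}

\subsection{Geometrical Hypercuts}

Let $\phi:V\to\R^d$ be in general position, meaning that any $d$ of the images
are linearly independent. The \emph{geometrical hypercut} of $\phi$ is the set of
$d$-simplices $\sigma$ with $0\in\conv\phi(\sigma)$. Multiplying the images by
positive scalars does not change this set, so one may place them on the unit
sphere, as in~\cite{NR}. We need only the following property.

\begin{claim}\label{cl:geo}
For every geometrical hypercut $C$ there is a real function $x$ on the
$(d-1)$-simplices such that, for all $\sigma=\{u_0<\dots<u_d\}$,
\[
 \Big|\sum_{i=0}^d(-1)^i\,x(\sigma-u_i)\Big| \;=\; 1_C(\sigma).
\]
\end{claim}
\begin{proof}
After a generic positive rescaling of the images, each $\conv\phi(\sigma)$ is
full-dimensional. Fix a ray from the origin that lies in no subspace spanned by
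$d-1$ images. It crosses facets only transversally and in their relative
interiors. For a $(d-1)$-simplex $\tau$, let $\det\tau$ be the determinant of its
images, taken in order. Let $x(\tau)$ be the sign of $\det\tau$ if the ray meets
$\conv\phi(\tau)$, and $0$ otherwise.

By Cramer's rule, the numbers $(-1)^i\det(\sigma-u_i)$ are proportional to the
barycentric coordinates of the origin in $\conv\phi(\sigma)$. If the ray crosses
the $i$th facet, it leaves the simplex there when the $i$th coordinate is
positive, and enters when it is negative. So the sum is, up to sign, the number
of exits minus the number of entries. This is $1$ if the origin is inside the
simplex, and $0$ otherwise.
\end{proof}

\section{Volumes}

\subsection{Basic Notions}

A \emph{$d$-volume} is a nonnegative function $\vol$ on the $d$-simplices such
that $\vol(\sigma)\le\sum_{\sigma'\in Z-\sigma}\vol(\sigma')$ whenever $Z$ is a
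cycle and $\sigma\in Z$. An \emph{$\ell_1$ $d$-volume} is a combination
$\sum_C\lambda_C1_C$ of hypercuts with $\lambda_C\ge0$. It is \emph{geometrical}
if these hypercuts are geometrical. The \emph{distortion} between $\vol$ and
$\vol'$ is the least $\Delta$ such that $s\vol'\le\vol\le\Delta s\vol'$ for some
$s>0$.

For $d=1$ one recovers the usual $\ell_1$ metrics. Indeed, each coordinate of a
configuration in $\ell_1$ contributes a combination of at most $n-1$ threshold
cuts, and conversely $k$ weighted cuts define a map into $\ell_1^k$.

\subsection{A Lower Bound on Distortion}\label{sec:dist}

\begin{theorem}\label{thm:dist}
There is a $2$-volume on $n$ points whose distortion from every $\ell_1$
$2$-volume is $\Omega(n/\log^2n)$.
\end{theorem}

Let $n$ be large, and put $p=96\ln n/n$ and $R=1/(100np^2)$. Let $K$ contain each
triangle independently with probability $p$. A \emph{filling} of a triangle
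$\sigma$ is a set $D$ of triangles with $\partial D=\partial\sigma$. Let
$\vol(\sigma)$ be the size of a smallest filling of $\sigma$ inside $K$, or $R$
if there is none of size less than $R$. If $Z$ is a cycle and $\sigma\in Z$, then
fillings of the members of $Z-\sigma$ add up, modulo $2$, to a filling of
$\sigma$. Hence $\vol$ is a volume. Also, $\vol\le1$ on $K$. The theorem will
follow from two lemmas.

\begin{lemma}\label{lem:exp}
With probability $1-o(1)$, we have $|K|\le2p\binom n3$, and
$|K\cap B|\ge p|B|/2$ for all coboundaries $B$.
\end{lemma}
\begin{proof}
The first assertion is Chernoff's bound. For the second, let $B$ be nonempty and
let $s$ be the size of its smallest link. Then $|B|\ge sn/3$. By
Claim~\ref{cl:link}, $s\ge1$, and at most $n\cdot n^{2s}\le n^{3s}$ coboundaries
have a given $s$. By Chernoff's bound each of them fails with probability at most
$e^{-p|B|/8}\le n^{-4s}$. Finally, $\sum_{s\ge1}n^{-s}=o(1)$.
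\end{proof}

\begin{lemma}\label{lem:fill}
For each triangle $\sigma$, $\Pr[\vol(\sigma)<R]\le1/3$.
\end{lemma}
\begin{proof}
A smallest filling is \emph{acyclic}, i.e., it contains no nonempty cycle. We
count the acyclic fillings $D$ of $\sigma$ of a given size $j<R$.

First, $D$ has at most $(j-1)/2$ vertices outside $\sigma$. If $\sigma\in D$,
then $D=\{\sigma\}$ and this is clear. Otherwise $D\cup\{\sigma\}$ is a cycle.
Let its graph have $\nu$ vertices and $\mu$ edges. Each edge lies in at least two
triangles, so $\mu\le3(j+1)/2$. The graph is connected, since a component missing
$\sigma$ would give a cycle in $D$. The boundaries of the triangles of $D$ are
independent in the cycle space of the graph, so $j\le\mu-\nu+1$. Thus
$\nu-3\le(j-1)/2$.

Consequently $D$ lies on a set $U$ consisting of $\sigma$ and
$h=\lfloor(j-1)/2\rfloor$ other vertices. There are at most
$\binom nh\le(2en/j)^{j/2}$ such sets. Given $U$, list $D$ one triangle at a
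time. If a proper subset $D'$ has been listed, then
$\partial(D\setminus D')=\partial\sigma+\partial D'$ is known and nonempty. Its
lexicographically first edge lies in an unlisted triangle of $D$, whose third
vertex can be named in at most $|U|-2\le j$ ways. So each $U$ carries at most
$j^j$ of our fillings, and the expected number contained in $K$ is at most
\[
 (2en/j)^{j/2}\,j^j\,p^j=(2e\,jnp^2)^{j/2}\le4^{-j}.
\]
Summing over $j\ge1$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dist}]
By Lemma~\ref{lem:fill} and Markov's inequality, with probability at least $1/3$
we have $\vol=R$ on at least half of all triangles. Fix such a $K$ that also
satisfies Lemma~\ref{lem:exp}. Suppose that $\vol'$ is an $\ell_1$ volume with
$\vol'\le\vol\le\Delta\vol'$. Applying Lemma~\ref{lem:exp} to each hypercut of
$\vol'$ gives
\[
 2p\binom n3\;\ge\;\sum_{\sigma\in K}\vol'(\sigma)
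 \;\ge\;\frac p2\sum_{\sigma}\vol'(\sigma)
 \;\ge\;\frac p{2\Delta}\cdot\frac R2\binom n3 .
\]
Hence $\Delta\ge R/8=\Omega(n/\log^2n)$.
\end{proof}

\subsection{Dimension Reduction}

We state the general sparsification theorem here and derive the dimension
reduction from it. Its proof occupies Section~\ref{sec:sparse}. It involves two
parameters introduced in~\cite{NR}.

\begin{definition}
Let $M$ be a nonnegative matrix. Its \emph{square-root rank} $\srk(M)$ is the
least rank of a real matrix $Y$ with $Y_{fc}^2=M_{fc}$ for all $f,c$. Its
\emph{triangular rank} $\trk(M)$ is the largest $k$ for which there are rows
$f_1,\dots,f_k$ and columns $c_1,\dots,c_k$ with $M_{f_ic_i}>0$ for all $i$, and
$M_{f_ic_j}=0$ for $i<j$.
\end{definition}

\begin{theorem}\label{thm:sparse}
Let $M$ be a nonnegative $m\times N$ matrix, let $\lambda\in\R^N$ be nonnegative,
and let $0<\e<1$. There is a nonnegative $\lambda'$ with
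$\supp\lambda'\subseteq\supp\lambda$ such that, entrywise,
\[
 (1-\e)M\lambda\;\le\;M\lambda'\;\le\;(1+\e)M\lambda ,
\]
and whose support satisfies either one of the following bounds, as desired:
\begin{enumerate}
\item[(a)] $|\supp\lambda'|\le9\srk(M)/\e^2$;
\item[(b)] $|\supp\lambda'|\le12\trk(M)\ln(8m)/\e^2$, provided that $M$ is Boolean.
\end{enumerate}
Up to a constant factor in these bounds, $\lambda'$ can be found in polynomial
time, deterministically in (a) and by a randomized algorithm in (b).
\end{theorem}

As in~\cite{NR}, the algorithms read only the columns in $\supp\lambda$, and in
(a) the matrix $Y$ is supplied. Running time is measured in arithmetic
operations.

\begin{theorem}\label{thm:main}
Let $0<\e<1$, and let $\vol=\sum_C\lambda_C1_C$ be an $\ell_1$ $d$-volume on $n$
points. There is a nonnegative combination $\vol'$ of $k$ of the same hypercuts
with $(1-\e)\vol\le\vol'\le(1+\e)\vol$, where
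\begin{enumerate}
\item[(i)] $k=O(n/\e^2)$ if $d=1$;
\item[(ii)] $k=O(n^d/\e^2)$ if the hypercuts are geometrical;
\item[(iii)] $k=O(n^d\log n/\e^2)$ in general.
\end{enumerate}
For fixed $d$, it can be found in polynomial time from the given representation,
geometrical hypercuts being given by their maps.
\end{theorem}
\begin{proof}
Let $M_{\sigma C}=1_C(\sigma)$, so that $\vol=M\lambda$.

(i) If the cut $C$ separates $U$ from $V\setminus U$, then
$M_{ab,C}=(1_U(a)-1_U(b))^2$. Hence $\srk(M)\le n$, and
Theorem~\ref{thm:sparse}(a) applies.

(ii) By Claim~\ref{cl:geo}, each column of $M$ is the entrywise square of the
image of a vector $x\in\R^{\binom nd}$ under one fixed linear map. Hence
$\srk(M)\le\binom nd$, and Theorem~\ref{thm:sparse}(a) applies again. Here, as in
(i), the square root is explicit.

(iii) The columns of $M$ are coboundaries, so $M$ has rank at most $\binom nd$
over $\Z_2$. A triangular minor with unit diagonal is nonsingular over $\Z_2$, so
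$\trk(M)\le\binom nd$. Apply Theorem~\ref{thm:sparse}(b) with
$m=\binom n{d+1}$.
\end{proof}

\section{Sparsification Techniques}\label{sec:sparse}

We prove the two parts of Theorem~\ref{thm:sparse}, starting with the easier one.

\subsection{The First Technique: Sorting the Rows}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}(b)]
Discard zero columns and columns of weight zero. Put $y=M\lambda$, discard the
rows with $y_f=0$, which are now zero rows, and sort the others by increasing
$y_f$. Let $f(c)$ be the first row in which column $c$ has a $1$, and put
$s_c=\lambda_c/y_{f(c)}$.

The columns that share a value of $f(c)$ have total $s_c$ at most $1$. Let
$f_1<\dots<f_k$ be the distinct values, and pick columns $c_i$ with $f(c_i)=f_i$.
These rows and columns form a triangular minor. Thus
$\sum_cs_c\le k\le\trk(M)$.

Put $T=3\ln(8m)/\e^2$ and $p_c=\min(1,Ts_c)$. Independently for each $c$, let
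$\lambda'_c=\lambda_c/p_c$ with probability $p_c$, and $\lambda'_c=0$ otherwise.
Then $(M\lambda')_f$ has mean $y_f$. Each of its nonconstant terms is at most
$\lambda_c/(Ts_c)=y_{f(c)}/T\le y_f/T$, and the constant terms can be split into
pieces that are also this small. By Chernoff's bound,
\[
 \Pr\big[\,|(M\lambda')_f-y_f|>\e y_f\,\big]\le2e^{-\e^2T/3}=1/(4m).
\]
By Markov's inequality, $|\supp\lambda'|\le4Tk$ with probability at least $3/4$.
So an attempt succeeds with probability at least $1/2$, and success is easy to
check.
\end{proof}

\subsection{The Second Technique: Maximizing a Determinant}\label{sec:det}

For vectors $v_1,\dots,v_N\in\R^r$ and weights $w\in\R^N$, write
$A(w)=\sum_iw_iv_iv_i^T$. The following is the theorem of Batson, Spielman and
Srivastava~\cite{BSS}.

\begin{theorem}\label{thm:det}
Let $\lambda\ge0$ and $L=A(\lambda)$. Let $0<\delta<1$ and
$\kappa=(1+\delta)/(1-\delta)$. There is $w\ge0$ with
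$\supp w\subseteq\supp\lambda$ such that
\[
 \kappa^{-1}L\preceq A(w)\preceq\kappa L
 \qquad\text{and}\qquad |\supp w|\le r/\delta^2 .
\]
\end{theorem}
\begin{proof}
Discard the indices with $\lambda_iv_i=0$ and pass to the span of the remaining
vectors, so that $L$ is positive definite. Put
\[
 P=A(w)-\kappa^{-1}L,\qquad Q=\kappa L-A(w),
\]
and call $w\ge0$ \emph{feasible} if $P,Q\succeq0$. Choose a feasible $w$ that
maximizes
\[
 \Phi(w)=(1-\delta^2)^{|\supp w|}\,\det P\,\det Q .
\]
The maximum exists because the feasible set is compact and $\Phi$ is upper
semicontinuous on it. Since $\Phi(\lambda)>0$, both $P$ and $Q$ are positive
definite at the maximum.

Let $a_i=v_i^TP^{-1}v_i>0$ and $b_i=v_i^TQ^{-1}v_i>0$. By the identity
$\det(P+tvv^T)=(1+t\,v^TP^{-1}v)\det P$, adding $t$ to $w_i$ multiplies
$\det P\det Q$ by
\[
 g_i(t)=(1+ta_i)(1-tb_i).
\]
If $t\ge-w_i$ and $g_i(t)>0$, the new weights are feasible, since neither
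determinant vanishes on the way from $0$ to $t$. The parabola $g_i$ peaks at
$t_i=(a_i-b_i)/(2a_ib_i)$, where
\[
 g_i(t_i)=\frac1{1-\rho_i^2},\qquad \rho_i=\frac{a_i-b_i}{a_i+b_i}.
\]
The maximality of $w$ has three consequences.
\begin{enumerate}
\item \emph{If $w_i>0$, then $a_i=b_i$.} Small changes of $w_i$ keep the support,
so $g_i'(0)=0$.
\item \emph{If $w_i>0$, then $w_ia_i\ge\delta$.} Otherwise
$g_i(-w_i)=1-(w_ia_i)^2>1-\delta^2$, and setting $w_i$ to zero increases $\Phi$.
\item \emph{For every $i$, $a_i\le\kappa b_i$.} Otherwise $\rho_i>\delta$, so
$t_i>0$ and $g_i(t_i)>1/(1-\delta^2)$, and adding $t_i$ to $w_i$ increases
$\Phi$.
\end{enumerate}
Since $A(w)=P+\kappa^{-1}L=\kappa L-Q$, taking traces against $P^{-1}$ and
$Q^{-1}$ gives
\begin{equation}\label{eq:trace}
 \sum_iw_ia_i=r+\kappa^{-1}\sum_i\lambda_ia_i,\qquad
 \sum_iw_ib_i=\kappa\sum_i\lambda_ib_i-r .
\end{equation}
By item 1, the two left-hand sides have a common value $S$. By item 3,
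\[
 \kappa(S-r)=\sum_i\lambda_ia_i\;\le\;\kappa\sum_i\lambda_ib_i=S+r .
\]
Hence $S\le r(\kappa+1)/(\kappa-1)=r/\delta$. By item 2,
$|\supp w|\le S/\delta\le r/\delta^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}(a)]
Let $Y$ be an entrywise square root of $M$ of rank $r$, and factor it as
$Y_{fc}=\langle x_f,v_c\rangle$ with $x_f,v_c\in\R^r$. Then
$(Mw)_f=x_f^TA(w)x_f$ for every $w$. Apply Theorem~\ref{thm:det} with
$\delta=\e/3$. Since $\kappa\le1+\e$ and $\kappa^{-1}\ge1-\e$, we may take
$\lambda'=w$.
\end{proof}

\paragraph{Algorithmic considerations.}
An approximate local maximum is enough, at the cost of a factor $9$ in the size
of the support. Keep the notation above, put $\eta=\delta/3$ and
$\theta=1-\eta^2$, and use the objective
\[
 \Psi(w)=\theta^{2|\supp w|}\det P\det Q .
\]
Start at $w=\frac12(\kappa+\kappa^{-1})\lambda$, where $P=Q$. A \emph{step}
replaces one weight $w_i$ by $0$ or by $w_i+t_i$, provided that the result is
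feasible and $\Psi$ grows by a factor greater than $1/\theta$. The sum $P+Q$ does
not depend on $w$, and $\det P\det Q\le\det(\frac{P+Q}2)^2$. So $\Psi$ can grow
by a factor of at most $\theta^{-2N}$ in total, and there are at most $2N$ steps.
Each takes $O(Nr^2)$ operations.

Suppose that no step is available. If $w_i>0$, then $g_i(-w_i)\le\theta$, since
otherwise deleting $i$ is a step. As $g_i$ is concave and $g_i(0)=1$, this forces
$t_i>-w_i$. Hence $g_i(t_i)\le1/\theta$, that is, $|\rho_i|\le\eta$. If $w_i=0$
and $\rho_i>0$, then $g_i(t_i)\le\theta^{-3}$, so $\rho_i\le2\eta$. With
$\alpha=\frac{1+2\eta}{1-2\eta}$ and $\beta=\frac{1+\eta}{1-\eta}$, we therefore
have $a_i\le\alpha b_i$ for all $i$, and $b_i\le\beta a_i$ on the support. Note
that $\alpha\beta\le\kappa$. For $S=\sum_iw_ia_i$, equations~\eqref{eq:trace}
give
\[
 \kappa(S-r)\;\le\;\alpha\sum_i\lambda_ib_i
 \;\le\;\frac\alpha\kappa(\beta S+r)\;\le\;S+r ,
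\]
so again $S\le r/\delta$. Finally, suppose that $z=w_ia_i$ satisfies
$0<z<\eta/3$. Since $\rho_i\le\eta$, we have $b_i\ge(1-2\eta)a_i$, and so
\[
 g_i(-w_i)\;\ge\;(1-z)\big(1+(1-2\eta)z\big)\;\ge\;1-2\eta z-z^2\;>\;\theta ,
\]
a contradiction. Thus $w_ia_i\ge\delta/9$ on the support, and
$|\supp w|\le9r/\delta^2$. This completes the proof of Theorem~\ref{thm:sparse}.

\subsection{Additional Remarks}

\subsubsection{Other Applications}
The sparsifiers for weighted complexes in~\cite{NR}, and the sampling sets for
polygons constructed there, rely on~\cite{BSS} only through
Theorem~\ref{thm:det}. The proof above serves them as well.

\subsubsection{Approximate Square Roots}
Suppose only that $M_{fc}\le Y_{fc}^2\le\Delta M_{fc}$, where $Y$ has rank $r$.
Applying Theorem~\ref{thm:sparse}(a) to the matrix $(Y_{fc}^2)$ gives $\lambda'$
with support of size $O(r/\e^2)$ and
\[
 (1-\e)\Delta^{-1}M\lambda\;\le\;M\lambda'\;\le\;(1+\e)\Delta M\lambda .
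\]
A variant without the factor $\Delta^{-1}$ is stated in~\cite{NR}, though it is
not used there for $\Delta>1$. That factor cannot be dropped. Let the rows of $M$
be all the vectors in $\{1,\Delta\}^N$, let $\lambda$ be all ones, and let $Y$ be
the constant matrix $\sqrt\Delta$. If $|\supp\lambda'|=o(N)$, compare the row
that equals $\Delta$ exactly on $\supp\lambda'$ with the row that equals $1$
exactly there. Their ratios $(M\lambda')_f/(M\lambda)_f$ differ by a factor
$\Delta^2-o(1)$.

\end{document}
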